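\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{ntn}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Weyl}{\mathfrak{W}}
\newcommand{\an}[1]{\langle #1 \rangle}

\title{Zeros of Whittaker functions for symmetric power lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

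\begin{document}

\maketitle

\begin{abstract}
Bump, Choi, Kurlberg and Vaaler conjectured that P\'olya's theorem on the zeros of the $K$-Bessel function extends to $\GL_n(\R)$: a spherical symmetric power lift from $\GL_2(\R)$ whose Whittaker function has a zero should be tempered.
We disprove this conjecture for every $n\geq3$, and show that it fails at every positive distance from the tempered axis.
Among split simple real groups, the analogous statement holds only in rank one.
\end{abstract}

\tableofcontents

\section{Introduction}
In a note of 1926 on the Riemann $\xi$-function \cite{pol}, P\'olya proved that for each $y>0$, all zeros of the entire function $\nu\mapsto K_\nu(y)$ are purely imaginary.
This theorem has a meaning in representation theory.
Let $\pi_\nu$ be the principal series of $\PGL_2(\R)$ induced from $|\cdot|^\nu\otimes|\cdot|^{-\nu}$.
Its spherical Whittaker function is $\sqrt y\,K_\nu(2y)$ on the diagonal torus, and it is tempered exactly when $\re\nu=0$.
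So a single zero of the Whittaker function forces $\pi_\nu$ to be tempered.

For $n\geq2$, let $\Pi_\nu$ be the principal series of $\PGL_n(\R)$ induced from
\begin{equation*}
|\cdot|^{(n-1)\nu}\otimes|\cdot|^{(n-3)\nu}\otimes\cdots\otimes|\cdot|^{-(n-1)\nu}.
\end{equation*}
Its parameter is the symmetric $(n-1)$-st power of that of $\pi_\nu$, and it is irreducible if $\nu\notin\R$.
Its spherical Whittaker function is determined by a function $W_\nu$ on $\R_{>0}^{n-1}$, whose definition is recalled in \S\ref{jacquet}.
Bump, Choi, Kurlberg and Vaaler \cite{bckv} proposed the following extension of P\'olya's theorem:
\begin{conj}\label{conj}
If $W_\nu$ vanishes at some point of $\R_{>0}^{n-1}$, then $\Pi_\nu$ is tempered, that is, $\re\nu=0$.
\end{conj}

Since $W_\nu$ is positive for real $\nu$, the conjecture, like P\'olya's theorem, concerns parameters that are neither real nor purely imaginary.
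Its $p$-adic analogue is true.
Indeed, by the formula of Casselman-Shalika \cite{cs}, the value of the Whittaker function at a dominant element is a positive multiple of a character of $\SL_n(\C)$.
For a symmetric power lift this character is evaluated at $\mathrm{diag}(z^{n-1},z^{n-3},\dots,z^{1-n})$, where by Weyl's formula it can vanish only if $|z|=1$.

The main subject of \cite{bckv}, the local Riemann hypothesis for the Weil representation, was taken up by Kurlberg \cite{kur}, Olofsson \cite{olo} and Srednicki \cite{sre}.
As far as we know, Conjecture \ref{conj} has not been decided for any $n\geq3$.
In this paper we decide it for all $n$.
The result for $\PGL_n(\R)$ is as follows.
\begin{thm}\label{intro}
Conjecture \ref{conj} is false for every $n\geq3$.
More precisely, let $\sigma$ and $t$ denote real numbers.
\begin{enumerate}[(1)]
\item
If $\Gamma(1+2it)/\Gamma(1+it)^2$ is not real, then $W_{\sigma+it}$ has a zero for every sufficiently small $\sigma\neq0$.
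The condition on $t$ holds outside a discrete set, and in particular for $0<|t|\leq1$.
\item
If $\sigma\neq0$, then $W_{\sigma+it}$ has a zero whenever $|t|$ is sufficiently large.
\item
If $\sigma\neq0$, then $W_{\sigma+it}$ has no zero whenever $|t|$ is sufficiently small.
\end{enumerate}
\end{thm}

Thus on each vertical line other than the tempered axis, the assertion of the conjecture is true near the real axis and false outside a bounded segment.
In particular it cannot be repaired by weakening the conclusion to a bound on $|\re\nu|$.
We prove (1) for all split simple groups of rank at least two, and (2) for all of them except those of type $B_2$ and $G_2$ (Theorem \ref{main}).

Let us explain where the zeros come from.
Near $y=0$, the function $W_\nu$ is governed by a polynomial in $y_1^{2\nu},\dots,y_{n-1}^{2\nu}$ with one term for each element of the Weyl group.
Its coefficients are products of the rank one factors
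\begin{equation}\label{S}
S(s)=\frac{\Gamma(-s)}{\Gamma(s)}=-\frac{\Gamma(1-s)}{\Gamma(1+s)}.
\end{equation}
In the $p$-adic case the corresponding polynomial factors like the Weyl denominator.
In the real case such a factorization would require $S(2\nu)=-S(\nu)^2$, and the failure of this identity gives (1).

For (2) we descend to $\PGL_3(\R)$ and apply the method of stationary phase to the Jacquet integral.
The closest earlier work is that of Brumley-Templier \cite{bt}, who studied the same phase in order to find large values of \emph{tempered} Whittaker functions.
The description of its critical points by Jacobi matrices, and the cusp of the caustic which we use, are found in their paper.
We rederive what we need, and prove an asymptotic formula for non-tempered parameters.
Near the cusp three waves dominate, and their interference produces zeros with nonzero winding number; zeros of this kind are the wave dislocations of Nye-Berry \cite{nb}.
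Finally, (3) is deduced from the log-concavity of Givental's integrand.

\begin{ntn}
We write $\an{\cdot,\cdot}$ both for the pairing between weights and coroots and for the standard inner product on $\R^d$.
By a disc in $\R^2$ we mean the image of the closed unit disc under an invertible affine map.
Complex powers of positive numbers are defined with the real logarithm.
The letters $c$ and $C$ denote positive constants which may change from line to line.
\end{ntn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spherical Whittaker functions}
This section fixes the normalizations and recalls three known formulas for $W_\nu$.

\subsection{Split groups}
Let $G$ be a split simple adjoint group over $\R$ with a pinning, and let $G(\R)=NAK$ be the associated Iwasawa decomposition.
Write $a(g)$ for the $A$-component of $g$.
Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $s_1,\dots,s_r$ the simple reflections, $\rho$ the half sum of the positive roots, and $\Weyl$ the Weyl group.
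We represent its longest element $w_0$ in $K$, and fix a $\Weyl$-invariant inner product $(\cdot,\cdot)$ on the span of the roots, extended bilinearly over $\C$.
For a root $\alpha$, put $h_\alpha=\an{\rho,\alpha^\vee}$.

We identify $A$ with $\R_{>0}^r$ by $y_j=a^{\alpha_j}$, and put $y^m=\prod_jy_j^{m_j}$ for $m=\sum_jm_j\alpha_j$.
The pinning gives homomorphisms $x_j:N\to\R$, one for each simple root.
Put
\begin{equation*}
D(u)=a(w_0u)^{-2\rho},\qquad u\in N.
\end{equation*}
For $\PGL_2$ we have $D=1+x_1^2$.
For $\PGL_3$, let $x_3$ be the upper right entry of $u$, and put $x_4=x_1x_2-x_3$.
Then
\begin{equation}\label{D3}
D=D_1D_2,\qquad D_1=1+x_1^2+x_3^2,\qquad D_2=1+x_2^2+x_4^2.
\end{equation}

We consider the spherical principal series with parameter $2\nu\rho$.
This parameter is obtained from that of $\pi_\nu$ by the principal homomorphism from $\SL_2(\C)$ to the dual group of $G$.
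For $G=\PGL_n$ the representation is $\Pi_\nu$.

\subsection{Jacquet integral}\label{jacquet}
For $\re\nu>0$ and $y\in\R^r$, put
\begin{equation*}
J_\nu(y)=\int_ND(u)^{-\nu-\frac12}\exp\Bigl(2i\sum_jy_jx_j(u)\Bigr)du.
\end{equation*}
By the formula of Gindikin-Karpelevich \cite{gk}, the integral converges absolutely, so that $J_\nu$ is continuous on $\R^r$, and the Haar measure can be normalized by
\begin{equation*}
J_\nu(0)=\prod_{\alpha>0}\mathbf c(\nu h_\alpha),\qquad \mathbf c(s)=\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(s+\frac12)}.
\end{equation*}
For $\PGL_3$ this measure is $dx_1dx_2dx_3$.

Let $I\subset\{1,\dots,r\}$ be a connected set of vertices of the Dynkin diagram, and let $J^I_\nu$ be the integral attached to this subdiagram.
If $y_j=0$ for all $j\notin I$, then
\begin{equation}\label{levi}
J_\nu(y)=\mathbf c_I(\nu)\,J^I_\nu\bigl((y_j)_{j\in I}\bigr),
\end{equation}
where $\mathbf c_I(\nu)$ is a product of factors $\mathbf c(k\nu)$ with positive integers $k$, and so is nonzero.
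To see this, integrate first over the unipotent radical of the parabolic subgroup attached to $I$.
This is a standard intertwining operator.
By the Gindikin-Karpelevich formula it sends the spherical vector to $\mathbf c_I(\nu)$ times the spherical vector of parameter $-2\nu w_I\rho$, where $w_I$ is the longest element for $I$.
Since $\an{-w_I\rho,\alpha_j^\vee}=1$ for $j\in I$, the remaining integral is $J^I_\nu$.

For $y\in\R_{>0}^r$ we define
\begin{equation}\label{defW}
W_\nu(y)=\Gamma_G(\nu)\,y^{-2\nu\rho}J_\nu(y),\qquad
\Gamma_G(\nu)=\prod_{\alpha>0}\pi^{-\frac12}\Gamma(\nu h_\alpha+\tfrac12).
\end{equation}
For $\PGL_2$ this is $2K_\nu(2y)$.
By Jacquet \cite{jac}, $W_\nu(y)$ extends to an entire function of $\nu$, and
\begin{equation}\label{sym}
W_{-\nu}(y)=W_\nu(y),\qquad W_{\bar\nu}(y)=\overline{W_\nu(y)}.
\end{equation}
The first identity is the functional equation for $w_0$.
The second follows from $J_\nu(-y)=J_\nu(y)$, which is seen by conjugating with the element of the torus on which all simple roots are $-1$.

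The spherical Whittaker function is $uak\mapsto\psi(u)\,y^\rho\,W_\nu(y)$, where $\psi(u)=\exp(-2i\sum_jx_j(u))$.
Hence it has a zero on $G(\R)$ if and only if $W_\nu$ has a zero on $\R_{>0}^r$.
Another choice of the generic character only rescales the $y_j$.

\subsection{Series expansion}
Let $\Lambda$ be the set of sums $\sum_jm_j\alpha_j$ with $m_j\in\Z_{\geq0}$.
For a complex weight $\lambda$, put
\begin{equation*}
M_\lambda(y)=y^\lambda\sum_{m\in\Lambda}b_m(\lambda)y^{2m},
\end{equation*}
where $b_0=1$, $b_m=0$ for $m\notin\Lambda$, and
\begin{equation}\label{rec}
(m,m+\lambda)\,b_m(\lambda)=\sum_j(\alpha_j,\alpha_j)\,b_{m-\alpha_j}(\lambda).
\end{equation}
In our normalization, the expansion theorem of Hashizume \cite{has} states that for $\nu\notin\R$,
\begin{equation}\label{hashizume}
W_\nu(y)=\sum_{w\in\Weyl}\ \prod_{\alpha>0}\Gamma\bigl(\nu\an{w\rho,\alpha^\vee}\bigr)\cdot M_{-2\nu w\rho}(y).
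\end{equation}

If $\re\lambda$ is small enough, then $|(m,m+\lambda)|\geq(m,m)/2\geq c$ for all nonzero $m\in\Lambda$.
Then \eqref{rec} gives $|b_m(\lambda)|\leq C^{m_1+\dots+m_r}$ by induction.
Hence
\begin{equation}\label{Mest}
M_\lambda(y)=y^\lambda\bigl(1+O(\max_jy_j^2)\bigr)\qquad\text{as }\max_jy_j\to0,
\end{equation}
uniformly in such $\lambda$.

\subsection{Givental integral}
Let $G=\PGL_n$, and put $d=n(n-1)/2$.
Given $y$, define real numbers $z_{n,1},\dots,z_{n,n}$ with sum zero by $y_j^2=\exp(z_{n,j+1}-z_{n,j})$.
For $z=(z_{k,j})_{1\leq j\leq k\leq n-1}\in\R^d$, put
\begin{equation*}
h(z)=\sum_{1\leq j\leq k\leq n-1}z_{k,j},\qquad
V_y(z)=\sum_{1\leq j\leq k\leq n-1}\bigl(e^{z_{k,j}-z_{k+1,j}}+e^{z_{k+1,j+1}-z_{k,j}}\bigr).
\end{equation*}
Then for every $\nu\in\C$ we have an absolutely convergent integral
\begin{equation}\label{givental}
W_\nu(y)=\int_{\R^d}e^{\nu h(z)-V_y(z)}dz.
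\end{equation}
The integral is due to Givental \cite{giv}; see \cite{gklo} and \cite{glo} for its identification with the spherical Whittaker function.
In particular
\begin{equation}\label{trivial}
|W_\nu(y)|\leq W_{\re\nu}(y).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main theorem}
\subsection{Statement}
Put
\begin{equation*}
E=\bigl\{t\in\R\ \big|\ \Gamma(1+2it)/\Gamma(1+it)^2\in\R\bigr\}.
\end{equation*}
\begin{thm}\label{main}
Let $G$ be a split simple adjoint group over $\R$ of rank $r\geq2$.
\begin{enumerate}[(1)]
\item
For every $t\in\R\setminus E$ there is $\delta>0$ such that $W_{\sigma+it}$ has a zero in $\R_{>0}^r$ whenever $0<|\sigma|<\delta$.
\item
Suppose that $G$ is not of type $B_2=C_2$ or $G_2$.
For every real $\sigma\neq0$ there is $T_0$ such that $W_{\sigma+it}$ has a zero in $\R_{>0}^r$ whenever $|t|\geq T_0$.
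\item
Suppose that $G=\PGL_n$.
For every real $\sigma\neq0$ there is $\tau(\sigma)>0$ such that $W_{\sigma+it}$ has no zero in $\R_{>0}^r$ whenever $|t|<\tau(\sigma)$.
For $|\sigma|\geq1$ one can take $\tau(\sigma)=c_n\sqrt{|\sigma|}$, with $c_n>0$ depending only on $n$.
\end{enumerate}
\end{thm}

Together with the next lemma, this contains Theorem \ref{intro}.
\begin{lem}
The set $E$ is discrete, and contains no $t$ with $0<|t|\leq1$.
\end{lem}
\begin{proof}
By the Weierstrass product, a continuous argument of $\Gamma(1+2it)/\Gamma(1+it)^2$ is $\sum_{k\geq1}b(t/k)$, where $b(x)=2\arctan x-\arctan2x$.
We have
\begin{equation*}
b'(x)=\frac{6x^2}{(1+x^2)(1+4x^2)}.
\end{equation*}
So the argument is odd and strictly increasing, and for $0<t\leq1$ it is at most $2\zeta(3)<\pi$.
\end{proof}

By \eqref{sym}, we may assume that $\sigma>0$ and $t\geq0$ in all the proofs.
Parts (1) and (3) are proved in \S\ref{near} and \S\ref{free}.
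Part (2) is reduced in \S\ref{red} to a statement on $\PGL_3$, which occupies \S\ref{prep} and \S\ref{pf}.

\subsection{Stable zeros}
Let $f$ be a continuous complex-valued function on a disc $B\subset\R^2$.
We say that $f$ has a \emph{stable zero} in $B$ if it does not vanish on $\partial B$ and the loop $f|_{\partial B}$ has nonzero winding number around $0$.
The following facts are consequences of the homotopy invariance of the winding number.
\begin{lem}\label{stable}
\begin{enumerate}[(1)]
\item
If $f$ has a stable zero in $B$, then $f$ vanishes at some point of $B$.
\item
If $f$ has a stable zero in $B$, then so does every continuous $g$ with $|g-f|<|f|$ on $\partial B$, and so does the product of $f$ with a continuous function without zeros on $B$.
\item
If $f$ is of class $C^1$ and vanishes at a point where its two partial derivatives are linearly independent over $\R$, then $f$ has a stable zero in every small round disc centred at that point.
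\end{enumerate}
\end{lem}

\subsection{Reduction}\label{red}
The essential case of Theorem \ref{main} (2) is the following.
\begin{prop}\label{reduction}
Let $G=\PGL_3$ and $\sigma>0$.
For all sufficiently large $T$, the function $W_{\sigma+iT}$ has a stable zero in some disc contained in $\R_{>0}^2$.
\end{prop}

\begin{prop}
Theorem \ref{main} (2) follows from Proposition \ref{reduction}.
\end{prop}
\begin{proof}
By the assumption on $G$, we can number the simple roots so that $I=\{1,2\}$ is a subdiagram of type $A_2$.
Let $\nu=\sigma+iT$ with $T$ large.
By Proposition \ref{reduction}, \eqref{defW} and Lemma \ref{stable} (2), the function $J^I_\nu$ has a stable zero in a disc $B\subset\R_{>0}^2$.
By \eqref{levi} and the continuity of $J_\nu$, the function $J_\nu(y_1,y_2,\epsilon,\dots,\epsilon)$ tends to $\mathbf c_I(\nu)J_\nu^I(y_1,y_2)$ uniformly on $B$ as $\epsilon\to0$.
Hence it has a zero in $B$ for small $\epsilon>0$.
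This is a zero of $W_\nu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zeros near the tempered axis}\label{near}
\subsection{The leading polynomial}
For $\nu\notin\R$, define a polynomial in $X=(X_1,\dots,X_r)$ by
\begin{equation*}
P_\nu(X)=\sum_{w\in\Weyl}\Bigl(\prod_{\beta>0,\ w\beta<0}S(\nu h_\beta)\Bigr)X^{\rho-w\rho},
\end{equation*}
where $S$ is given by \eqref{S}.
As $\alpha$ runs over the positive roots, $w^{-1}\alpha$ runs over the positive roots $\beta$ with $w\beta>0$ and the negatives of those with $w\beta<0$.
So the coefficient of $X^{\rho-w\rho}$ is the quotient of the coefficient for $w$ in \eqref{hashizume} by the coefficient for $1$.
Fix $t>0$ and let $\nu=\sigma+it$ with $\sigma>0$ small.
Since $|y_j^{2\nu}|\leq1$ for $y_j\leq1$, we obtain from \eqref{hashizume} and \eqref{Mest} that
\begin{equation}\label{lead}
\frac{y^{2\nu\rho}\,W_\nu(y)}{\prod_{\alpha>0}\Gamma(\nu h_\alpha)}
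=P_\nu(y_1^{2\nu},\dots,y_r^{2\nu})+O(\max_jy_j^2)
\end{equation}
as $\max_jy_j\to0$, uniformly in $\sigma$.

Number the simple roots so that $\alpha_1$ and $\alpha_2$ are adjacent and $\alpha_1$ is at least as long as $\alpha_2$.
Then $\an{\alpha_2,\alpha_1^\vee}=-1$.
\begin{lem}\label{poly}
Let $t>0$ and $t\notin E$, and put $P(X_1,X_2)=P_{it}(X_1,X_2,0,\dots,0)$.
There are $a_1,a_2\in\C$ with $0<|a_j|<1$ such that the function
\begin{equation*}
(\theta_1,\theta_2)\longmapsto P(a_1e^{i\theta_1},a_2e^{i\theta_2})
\end{equation*}
has a stable zero in some disc.
\end{lem}
\begin{proof}
The weight $\rho-w\rho$ is the sum of the positive roots made negative by $w^{-1}$.
Hence only elements of $\an{s_1,s_2}$ contribute to $P$, and only $1$, $s_1$, $s_2$ and $s_1s_2$ contribute terms of degree at most one in $X_2$.
We have $\rho-s_1s_2\rho=\alpha_1+s_1\alpha_2=2\alpha_1+\alpha_2$.
The positive roots made negative by $s_1s_2$ are $\alpha_2$ and $s_2\alpha_1$, with coroots $\alpha_2^\vee$ and $\alpha_1^\vee+\alpha_2^\vee$.
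Therefore
\begin{equation*}
P(X_1,X_2)\equiv1+S(it)X_1+S(it)X_2\bigl(1+S(2it)X_1^2\bigr)\pmod{X_2^2}.
\end{equation*}

Put $a_*=-1/S(it)$, so that $|a_*|=1$.
At the point $(a_*,0)$ we have
\begin{equation*}
P=0,\qquad
\frac{\partial P}{\partial X_1}=S(it),\qquad
\frac{\partial P}{\partial X_2}=S(it)\Bigl(1+\frac{S(2it)}{S(it)^2}\Bigr).
\end{equation*}
If $\gamma=\Gamma(1+2it)/\Gamma(1+it)^2$, then $S(2it)/S(it)^2=-\bar\gamma/\gamma$ by \eqref{S}.
As $t\notin E$, both derivatives are nonzero.
So near $(a_*,0)$ the zero set of $P$ is the graph of a holomorphic function
\begin{equation*}
X_1=g(X_2)=a_*\bigl(1+\kappa X_2+O(X_2^2)\bigr),\qquad\kappa\neq0.
\end{equation*}
Take $a_2=\epsilon(-1+i)/\kappa$ and $a_1=g(a_2)$, with $\epsilon>0$ small.
Then $|a_1|=1-\epsilon+O(\epsilon^2)$, and hence $0<|a_j|<1$.
The function in the statement vanishes at $\theta=0$.
Its derivative in $\theta_1$ is nonzero there, and the quotient of the derivative in $\theta_2$ by it is
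\begin{equation*}
-\frac{a_2g'(a_2)}{g(a_2)}=\epsilon(1-i)+O(\epsilon^2).
\end{equation*}
This is not real, so Lemma \ref{stable} (3) applies.
\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}
Since $0\in E$, we have $t>0$.
Let $a_1,a_2$ and a disc $B$ be as in Lemma \ref{poly}.
For $\sigma>0$ and $j=1,2$, choose $\ell_j=\ell_j(\sigma)\in\R$ with
\begin{equation*}
e^{2it\ell_j}=\frac{a_j}{|a_j|},\qquad\Bigl|\ell_j-\frac{\log|a_j|}{2\sigma}\Bigr|\leq\frac\pi t.
\end{equation*}
For $\theta\in B$, define $y=y(\sigma,\theta)\in\R_{>0}^r$ by
\begin{equation*}
y_j=\exp\Bigl(\ell_j+\frac{\theta_j}{2t}\Bigr)\quad(j=1,2),\qquad y_j=\exp(-\sigma^{-2})\quad(j>2).
\end{equation*}
Let $\nu=\sigma+it$ and $\sigma\to0$.
Uniformly on $B$, every $y_j$ tends to $0$, while $y_j^{2\nu}$ tends to $a_je^{i\theta_j}$ for $j=1,2$ and to $0$ for $j>2$.
The coefficients of $P_\nu$ tend to those of $P_{it}$.
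Hence the left hand side of \eqref{lead} tends to $P(a_1e^{i\theta_1},a_2e^{i\theta_2})$ uniformly on $B$.
By Lemma \ref{stable}, it has a zero in $B$ for every sufficiently small $\sigma>0$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A zero-free region}\label{free}
Throughout this section $G=\PGL_n$ and $\sigma>0$.
Let $\mu$ be the probability measure on $\R^d$ with density proportional to $e^{\sigma h-V_y}$.
The density is log-concave.

\subsection{A variance bound}
We use three known facts on log-concave probability densities.
\begin{enumerate}[(a)]
\item
The image of such a density under a nonzero linear form is log-concave (Pr\'ekopa's theorem; see \cite{bl}).
\item
If a density is the product of $e^{-\kappa|w|^2/2}$ and a log-concave function, then $\an{b,w}$ has variance at most $|b|^2/\kappa$ (\cite[Theorem 5.1]{bl}).
\item
A log-concave density on $\R$ with supremum $M$ has variance at most $CM^{-2}$, for an absolute constant $C$ (see \cite{bc}).
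\end{enumerate}

Define $\epsilon=\epsilon(\sigma)>0$ by
\begin{equation*}
\frac1{\Gamma(\sigma)}\int_0^\epsilon s^{\sigma-1}e^{-s}ds=\frac1{2d}.
\end{equation*}
\begin{lem}\label{var}
We have $\Var_\mu(h)\leq C_n/\epsilon(\sigma)$, where $C_n$ depends only on $n$, and not on $y$ or $\sigma$.
\end{lem}
\begin{proof}
Call an index $v=(k,j)$ inner if $k\leq n-1$.
Draw an arrow $v\to v'$ for each term $e^{z_v-z_{v'}}$ of $V_y$, and call this term the weight of the arrow.
An inner index $(k,j)$ has an arrow to $(k+1,j)$, and if $j\geq2$ a second arrow to $(k-1,j-1)$.
Every arrow increases $k-2j$ by one, so there is no oriented cycle.

Let $s_v$ be the sum of the weights of the arrows leaving an inner index $v$.
When the other variables are fixed, $z_v$ has density proportional to $\exp(\sigma z_v-ae^{z_v}-be^{-z_v})$ with $a,b>0$, and $s_v=ae^{z_v}$.
So the conditional density of $s_v$ is proportional to $s^{\sigma-1}e^{-s}e^{-ab/s}$.
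As the last factor is increasing in $s$, we get $\mu(s_v<\epsilon)\leq1/(2d)$.
Thus with probability at least $1/2$, every inner index has an outgoing arrow of weight at least $\epsilon/2$.
There are at most $2^d$ ways to select one outgoing arrow $v\to v'$ for each inner $v$.
Hence for one selection, the convex set
\begin{equation*}
\Omega=\{z\in\R^d\mid e^{z_v-z_{v'}}\geq\epsilon/2\text{ for all inner }v\}
\end{equation*}
satisfies $\mu(\Omega)\geq2^{-d-1}$.

Put $w_v=z_v-z_{v'}$.
The selected arrows lead from any inner index to the row $k=n$.
So the $w_v$ are affine coordinates on $\R^d$, and $h=\sum_vn_vw_v+\text{const}$ with integers $1\leq n_v\leq d$.
On $\Omega$ each function $e^{w_v}-\epsilon w_v^2/4$ is convex, and so are the terms of $V_y$ which were not selected.
By (b) with $\kappa=\epsilon/2$, the variance of $h$ conditional on $\Omega$ is at most $2d^3/\epsilon$.
By Chebyshev's inequality, $h$ lies in a certain interval of length $4\sqrt{d^3/\epsilon}$ with $\mu$-probability at least $2^{-d-2}$.
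The density of $h$ under $\mu$ therefore has supremum at least $2^{-d-4}\sqrt{\epsilon/d^3}$.
Now apply (a) and (c).
\end{proof}

\subsection{Proof of Theorem \ref{main} (3)}
Let $\bar h=\int h\,d\mu$.
By \eqref{givental} and Lemma \ref{var},
\begin{equation*}
\re\Bigl(e^{-it\bar h}\frac{W_{\sigma+it}(y)}{W_\sigma(y)}\Bigr)=\int\cos\bigl(t(h-\bar h)\bigr)d\mu\geq1-\frac{C_nt^2}{2\epsilon(\sigma)}.
\end{equation*}
So we may take $\tau(\sigma)=\sqrt{2\epsilon(\sigma)/C_n}$.
The gamma distribution of shape $\sigma$ has mean and variance $\sigma$, and hence $\epsilon(\sigma)/\sigma\to1$ as $\sigma\to\infty$.
Since $\epsilon(\sigma)$ is positive and continuous, $\epsilon(\sigma)/\sigma$ has a positive lower bound for $\sigma\geq1$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preparations for the proof of Proposition \ref{reduction}}\label{prep}
From now on $G=\PGL_3$, and we use the coordinates of \eqref{D3}.
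Fix $\eta$ with $0<\eta<1/\sqrt3$.
We study the Jacquet integral at
\begin{equation}\label{scale}
\nu=iT+z,\qquad y_j=\eta\Bigl(T-\frac{v_j}2\Bigr)\quad(j=1,2),
\end{equation}
where $T\to+\infty$, $z\in\C$, and $v\in\R^2$ stays bounded.
For $\re z>0$ it is
\begin{equation*}
I_T(z,v)=\int_{\R^3}e^{iT\varphi(x)}D(x)^{-z-\frac12}e^{-i\eta(v_1x_1+v_2x_2)}dx,\qquad
\varphi=2\eta(x_1+x_2)-\log D.
\end{equation*}

\subsection{Critical points}
Let $\Xi$ be the set of real solutions $\xi=(p,q)$ of
\begin{equation}\label{pq}
p^2-pq+q^2=1-2\eta^2,\qquad(p-q)(pq-\eta^2)=0.
\end{equation}
It consists of six distinct points $\pm\xi_0,\pm\xi_1,\pm\xi_2$, given by
\begin{equation}\label{six}
\begin{aligned}
\xi_0&:\quad p=q=\sqrt{1-2\eta^2},\\
\xi_1,\xi_2&:\quad p+q=\sqrt{1+\eta^2},\quad p-q=\pm\sqrt{1-3\eta^2}.
\end{aligned}
\end{equation}
The coordinates of $\xi_0,\xi_1,\xi_2$ lie in $(0,1)$; for $\xi_1$ and $\xi_2$ this follows from $pq=\eta^2$ and $p^2+q^2=1-\eta^2$.
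Put
\begin{equation*}
R(\xi)=\frac{(1+p)(1+q)}{(1-p)(1-q)}.
\end{equation*}

The following description is the one used in \cite{bt}, made explicit on the diagonal $y_1=y_2$.
\begin{lem}\label{crit}
The phase $\varphi$ has exactly six critical points $x(\xi)$, $\xi\in\Xi$.
At $x(\xi)$ we have
\begin{equation*}
\eta x_1=1-p,\qquad\eta x_2=1-q,\qquad D=4\eta^{-4}R(\xi)^{-1}.
\end{equation*}
\end{lem}
\begin{proof}
The column vectors $e_+=(1,x_1,x_3)^{\mathsf T}$ and $e_-=(x_4,-x_2,1)^{\mathsf T}$ are orthogonal, with squared lengths $D_1$ and $D_2$.
Hence the symmetric matrix
\begin{equation*}
L=L(x)=D_1^{-1}e_+e_+^{\mathsf T}-D_2^{-1}e_-e_-^{\mathsf T}
\end{equation*}
has eigenvalues $1,0,-1$.
Its entries above the diagonal are
\begin{equation*}
L_{12}=\frac{x_1}{D_1}+\frac{x_2x_4}{D_2},\qquad
L_{23}=\frac{x_1x_3}{D_1}+\frac{x_2}{D_2},\qquad
L_{13}=\frac{x_3}{D_1}-\frac{x_4}{D_2}.
\end{equation*}
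Differentiating \eqref{D3}, we find
\begin{equation}\label{grad}
\nabla\varphi=2\,(\eta-L_{12},\ \eta-L_{23}+x_1L_{13},\ -L_{13}).
\end{equation}
So $x$ is critical if and only if $L$ has the form
\begin{equation}\label{jacobi}
\begin{pmatrix}p&\eta&0\\ \eta&q-p&\eta\\0&\eta&-q\end{pmatrix}.
\end{equation}
Such a matrix has eigenvalues $1,0,-1$ if and only if $\tr L^2=2$ and $\det L=0$, and these are the equations \eqref{pq}.
Since $\eta\neq0$, an eigenvector of \eqref{jacobi} has nonzero first and last entries.
So for $\xi\in\Xi$, the eigenvectors for $1$ and $-1$ can be scaled in exactly one way to $(1,x_1,x_3)^{\mathsf T}$ and $(x_4,-x_2,1)^{\mathsf T}$.
Their orthogonality says that $x_4=x_1x_2-x_3$.
This gives the bijection.

The first and last rows of $Le_\pm=\pm e_\pm$ give
\begin{equation*}
\eta x_1=1-p,\qquad\eta x_2=1-q,\qquad x_3=\frac{1-p}{1+q},\qquad x_4=\frac{1-q}{1+p}.
\end{equation*}
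Finally, $x_3/D_1+x_4/D_2=(L^2)_{13}=\eta^2$.
Together with $L_{13}=0$, this shows that $D_1=2x_3/\eta^2$ and $D_2=2x_4/\eta^2$.
\end{proof}

\subsection{Hessians}
Put
\begin{equation*}
\Delta(\pm\xi_0)=2(1-3\eta^2)\sqrt{1-2\eta^2},\qquad
\Delta(\pm\xi_1)=\Delta(\pm\xi_2)=2(1-3\eta^2)\sqrt{1+\eta^2}.
\end{equation*}
\begin{lem}\label{hess}
There is an absolute constant $C_0>0$ such that $|\det\varphi''|=C_0\,\Delta(\xi)/D$ at $x(\xi)$.
In particular, all critical points are non-degenerate.
\end{lem}
\begin{proof}
By \eqref{grad}, at a critical point $|\det\varphi''|$ is $8$ times the absolute Jacobian of $x\mapsto(L_{12},L_{23},L_{13})$.
Give the space of real symmetric $3\times3$ matrices the inner product $\tr(XY)$, and let $\mathcal O$ be the submanifold of matrices with eigenvalues $1,0,-1$.
This is the flag manifold, and $x\mapsto L(x)$ parametrizes its big cell.
The Riemannian measure of $\mathcal O$ is invariant under the orthogonal group, so it pulls back to a constant multiple of $a(w_0u)^{2\rho}du=D^{-1}dx$.

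It remains to find the absolute determinant of the orthogonal projection from the tangent space $T_L\mathcal O$ to the space of matrices with zero diagonal.
Complementary minors of an orthogonal matrix have the same absolute value.
So we may replace both spaces by their orthogonal complements, which are the span of $1,L,L^2$ and the space of diagonal matrices.
The Gram matrix of $1,L,L^2$ is the same for all $L\in\mathcal O$.
Hence the determinant is a constant multiple of the determinant formed by the diagonals of $1,L,L^2$.
For the matrix \eqref{jacobi} this is
\begin{equation*}
\det\begin{pmatrix}1&1&1\\p&q-p&-q\\p^2+\eta^2&(q-p)^2+2\eta^2&q^2+\eta^2\end{pmatrix}
=-(p+q)\bigl(pq-\eta^2-2(p-q)^2\bigr).
\end{equation*}
By \eqref{six}, its absolute value is $\Delta(\xi)$.
\end{proof}

\subsection{Stationary phase}
Because the domain of integration is not compact, we first treat large $\re z$.
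\begin{lem}\label{sp}
There are $\sigma_0>0$, $C_1>0$, and complex numbers $\omega_\xi(T)$ of absolute value one, with the following property.
For any $\sigma_1>\sigma_0$,
\begin{equation*}
I_T(z,v)=C_1T^{-\frac32}\Bigl(\frac{\eta^4}4\Bigr)^ze^{-i(v_1+v_2)}
\sum_{\xi\in\Xi}\omega_\xi(T)\Delta(\xi)^{-\frac12}R(\xi)^ze^{i\an{\xi,v}}+O\bigl((1+|z|)^4T^{-2}\bigr),
\end{equation*}
uniformly for $T\geq1$, $\sigma_0\leq\re z\leq\sigma_1$, and $v$ in a bounded set.
\end{lem}
\begin{proof}
Take an open ball $U$ containing the critical points, and $\chi\in C_c^\infty(\R^3)$ equal to $1$ on $U$.
Let $b(x)=D^{-z-\frac12}e^{-i\eta(v_1x_1+v_2x_2)}$.
The $C^4$-norm of $\chi b$ is $O((1+|z|)^4)$.
By the stationary phase theorem \cite[Theorems 7.7.1 and 7.7.5]{hor}, the integral of $e^{iT\varphi}\chi b$ is the sum over the critical points of
\begin{equation*}
(2\pi/T)^{\frac32}\,e^{iT\varphi+\frac{\pi i}4\operatorname{sgn}\varphi''}\,|\det\varphi''|^{-\frac12}\,b,
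\end{equation*}
with an error $O((1+|z|)^4T^{-2})$.
By Lemmas \ref{crit} and \ref{hess}, this sum is the main term in the statement.

Next, $|\nabla\varphi|^2$ is a rational function without real poles, and it is positive outside $U$.
By the Tarski-Seidenberg theorem (\cite[Appendix A.2]{hor}), it is at least $c(1+|x|)^{-M}$ there, for some $M$.
So the coefficients of the vector field $Y=|\nabla\varphi|^{-2}\nabla\varphi\cdot\nabla$ and their derivatives have polynomial growth outside $U$.
Let $Y^*$ be the transpose of $Y$.
Since $D\geq1+|x|^2$, there is $M'$ independent of $z$ such that
\begin{equation*}
\bigl|(Y^*)^k\bigl((1-\chi)b\bigr)\bigr|\leq C(1+|z|)^2(1+|x|)^{M'-2\re z}\qquad(k=0,1,2).
\end{equation*}
We have $Ye^{iT\varphi}=iTe^{iT\varphi}$.
If $\sigma_0$ is large enough, we can therefore integrate by parts twice without boundary terms, and the integral of $e^{iT\varphi}(1-\chi)b$ is $O((1+|z|)^2T^{-2})$.
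\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{reduction}}\label{pf}
\subsection{An asymptotic formula}
With $\nu$ and $y$ as in \eqref{scale}, put
\begin{equation*}
F_T(z,v)=\frac{T^{\frac32}e^{-2\pi iz}}{C_1|\Gamma_G(iT)|}\,W_\nu(y),
\qquad\text{where }\Gamma_G(\nu)=\pi^{-\frac32}\Gamma(\nu+\tfrac12)^2\,\Gamma(2\nu+\tfrac12).
\end{equation*}
For $v$ in a given bounded set and $T$ large, this is defined and entire in $z$.
Since $-\bar\nu=iT-\bar z$, the identities \eqref{sym} give
\begin{equation}\label{Fsym}
F_T(-\bar z,v)=\overline{F_T(z,v)}.
\end{equation}
This symmetry allows us to remove the restriction on $\re z$ in Lemma \ref{sp}.
\begin{lem}\label{asym}
There are complex numbers $\varepsilon_\xi(T)$ of absolute value one such that
\begin{equation}\label{diff}
F_T(z,v)-\sum_{\xi\in\Xi}\varepsilon_\xi(T)\Delta(\xi)^{-\frac12}R(\xi)^ze^{i\an{\xi,v}}
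\end{equation}
tends to $0$ as $T\to+\infty$, uniformly on compact subsets of $\C\times\R^2$.
\end{lem}

\subsection{Proof of Lemma \ref{asym}}
Let $v$ range over a bounded set, and let $\sigma_1>\sigma_0$ be arbitrary.
For $\re z>0$ we have $W_\nu(y)=\Gamma_G(\nu)(y_1y_2)^{-2\nu}I_T(z,v)$ by \eqref{defW}.
For bounded $z$, Stirling's formula and \eqref{scale} give
\begin{align*}
\Gamma_G(iT+z)&=\Gamma_G(iT)\,4^zT^{4z}e^{2\pi iz}\,(1+o(1)),\\
(y_1y_2)^{-2\nu}&=(\eta T)^{-4iT-4z}e^{i(v_1+v_2)}(1+o(1)).
\end{align*}
Put
\begin{equation*}
\varepsilon_\xi(T)=\omega_\xi(T)\,(\eta T)^{-4iT}\,\frac{\Gamma_G(iT)}{|\Gamma_G(iT)|}.
\end{equation*}
By Lemma \ref{sp}, the difference \eqref{diff} tends to $0$ uniformly for $z$ in compact subsets of the strip $\sigma_0\leq\re z\leq\sigma_1$.

Next we bound $F_T$ on the whole line $\re z=\sigma_1$.
For fixed $s\geq0$ and all real $t$, the quantity $|\Gamma(\frac12+s+it)|$ lies between two positive multiples of $(1+|t|)^se^{-\pi|t|/2}$.
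Hence on this line
\begin{equation*}
\frac{|\Gamma_G(iT+z)|}{|\Gamma_G(iT)|}\leq CT^{4\sigma_1}(1+|z|)^{4\sigma_1}e^{2\pi|\im z|}.
\end{equation*}
We also have $|(y_1y_2)^{-2\nu}|\leq CT^{-4\sigma_1}$, and $T^{3/2}|I_T(z,v)|\leq C(1+|z|)^4$ by Lemma \ref{sp}.
Thus $|F_T(z,v)|\leq Ce^{5\pi|\im z|}$ on $\re z=\sigma_1$, with $C$ independent of $T$ and $v$.
By \eqref{Fsym}, the same bound holds on $\re z=-\sigma_1$.

For fixed $T$ and $v$, the bound \eqref{trivial} shows that $e^{z^2}F_T(z,v)$ tends to $0$ as $|\im z|\to\infty$ in the strip $|\re z|\leq\sigma_1$.
By the maximum principle, it is bounded in this strip by a constant independent of $T$ and $v$.
So the functions \eqref{diff} of $z$ are locally uniformly bounded in the strip.
By Vitali's theorem, along any sequence $(T_k,v_k)$ with $T_k\to\infty$ and $v_k$ bounded, they tend to $0$ locally uniformly in $|\re z|<\sigma_1$.
Since $\sigma_1$ was arbitrary, the lemma follows.
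\qed

\subsection{Proof of Proposition \ref{reduction}}
Fix $\sigma>0$.
We begin by choosing $\eta$.
The function
\begin{equation*}
f(\theta)=1+\frac{e^{i\theta_1}+e^{i\theta_2}}{\sqrt2}
\end{equation*}
vanishes at $(3\pi/4,-3\pi/4)$, where its partial derivatives are linearly independent over $\R$.
So it has a stable zero in a disc $B$, which we fix.
Put $R_0=R(\xi_0)$, $R_1=R(\xi_1)=R(\xi_2)$, and
\begin{equation*}
f_\pm(\theta)=1+\beta_\pm(e^{i\theta_1}+e^{i\theta_2}),\qquad
\beta_\pm=\Bigl(\frac{\Delta(\xi_0)}{\Delta(\xi_1)}\Bigr)^{\frac12}\Bigl(\frac{R_1}{R_0}\Bigr)^{\pm\sigma}
=\Bigl(\frac{1-2\eta^2}{1+\eta^2}\Bigr)^{\frac14}\Bigl(\frac{R_1}{R_0}\Bigr)^{\pm\sigma}.
\end{equation*}
As $\eta$ increases to $1/\sqrt3$, the three points $\xi_0,\xi_1,\xi_2$ tend to $(1/\sqrt3,1/\sqrt3)$.
So $R_0$ and $R_1$ tend to $(2+\sqrt3)^2>1$, and $f_\pm$ tend to $f$ uniformly.
Since $\sigma>0$, we can fix $\eta<1/\sqrt3$ such that
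\begin{equation}\label{choice}
f_+\text{ has a stable zero in }B,\qquad\text{and}\qquad R_0^{-\sigma}|f_-|<R_0^\sigma|f_+|\ \text{ on }\partial B.
\end{equation}

Suppose that the proposition is false.
Then there is a sequence $T_k\to+\infty$ such that no $W_{\sigma+iT_k}$ has a stable zero in a disc contained in $\R_{>0}^2$.
Passing to a subsequence, we may assume that each $\varepsilon_\xi(T_k)$ has a limit $\varepsilon_\xi$.
By Lemma \ref{asym}, $F_{T_k}$ converges locally uniformly to
\begin{equation*}
F(z,v)=\sum_{\xi\in\Xi}\varepsilon_\xi\,\Delta(\xi)^{-\frac12}R(\xi)^ze^{i\an{\xi,v}}.
\end{equation*}
By \eqref{Fsym}, $F(0,v)$ is real.
The six characters $e^{i\an{\xi,v}}$ are linearly independent and $\Delta(-\xi)=\Delta(\xi)$, so $\varepsilon_{-\xi}=\overline{\varepsilon_\xi}$.

Put $g(v)=\varepsilon_{\xi_0}\Delta(\xi_0)^{-1/2}e^{i\an{\xi_0,v}}$, which has no zeros, and
\begin{equation*}
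\theta_j(v)=\an{\xi_j-\xi_0,v}+\arg(\varepsilon_{\xi_j}/\varepsilon_{\xi_0})\qquad(j=1,2).
\end{equation*}
Since $R(-\xi)=R(\xi)^{-1}$, we obtain
\begin{equation}\label{two}
F(\sigma,v)=R_0^\sigma\,g(v)f_+(\theta(v))+R_0^{-\sigma}\,\overline{g(v)f_-(\theta(v))}.
\end{equation}
The line through $\xi_1$ and $\xi_2$ is $p+q=\sqrt{1+\eta^2}$.
It does not contain $\xi_0$, because $4(1-2\eta^2)-(1+\eta^2)=3(1-3\eta^2)\neq0$.
So $v\mapsto\theta(v)$ is an invertible affine map, and the preimage $B'$ of $B$ is a disc.

By \eqref{choice}, the first term of \eqref{two} has a stable zero in $B'$, and on $\partial B'$ it exceeds the second term in absolute value.
By Lemma \ref{stable} (2), $F(\sigma,\cdot)$ has a stable zero in $B'$, and so does $F_{T_k}(\sigma,\cdot)$ for large $k$.
The latter function is a nonzero constant multiple of $W_{\sigma+iT_k}(y)$, where $v\mapsto y$ is the invertible affine map \eqref{scale}.
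For large $k$ this map sends $B'$ to a disc in $\R_{>0}^2$.
This contradicts the choice of $T_k$.
Proposition \ref{reduction} is proved, and with it Theorem \ref{main}.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
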